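\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\pfis}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{A short construction of even Stiefel-Whitney invariants\\ for quaternionic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic not $2$, and let $F$ be a functor from
field extensions of $K$ to sets. Following Serre \cite{GMS}, a cohomological
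invariant of $F$ is a family of maps $F(L)\to H^*(L,\mu_2)$ commuting with
scalar extension. Witt invariants are defined in the same way, with values in
the Witt ring $W(L)$. For quadratic forms of a given dimension, Serre showed
that the Stiefel-Whitney classes are a basis of the cohomological invariants.

Anti-hermitian forms of rank $n$ over a quaternion algebra $Q$ become quadratic
forms of dimension $2n$ once $Q$ is split, but these are only determined up to
a scalar. The invariants one can hope to extend to quaternionic forms are
therefore the \emph{even} ones, which are unchanged by scaling. Berhuy
\cite{Ber} approached this problem by descent from the function field of the
conic of $Q$, which gives classes in a quotient of a cohomology group (see the
introduction of \cite{Ga1} for the scope of that method). Garrel \cite{Ga1}
then proved that every even invariant has an extension with values in
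$H^*(L,\mu_2)$ itself, and that this extension comes from Witt invariants.
We give a short proof of his theorem (Theorem \ref{thm_main}).

We keep the outline of \cite{Ga1}: lift a generating invariant of degree $m$ to
a combination $\beta_m$ of even exterior powers, evaluate $\beta_m$ on
quaternionic forms, and correct it by a constant. The difficulty is to show
that $\beta_m$ is constant modulo $I^m$. In \cite{Ga1} this is done by
decomposing it explicitly into Pfister forms. That requires the mixed
Grothendieck-Witt ring and its $\lambda$-operations \cite{Ga2,Ga3}, the
combinatorics of families of binary forms, and identities between traces of
quaternions.

Our proof uses none of these. We join two forms by a line. Where the line
degenerates it produces a nonzero nilpotent quaternion, so $Q$ splits there.
Hence the residues of $\beta_m$ along the line are all controlled by the split
case, and Milnor's exact sequence for $W(L(t))$ shows that $\beta_m$ has the
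same value modulo $I^m$ at both ends. This gives the full theorem, though not
the explicit decompositions of \cite{Ga1}. The closest earlier argument we know
is in \cite[\S 3.2]{Ga5}, where Garrel shows that Witt invariants whose values
are multiples of the norm form of $Q$ are constant, by checking that their
generic value is unramified along the cone of nilpotent quaternions. Our
Proposition \ref{prop_const} is an analogue of this for the filtration by the
ideals $I^m$.

In Section \ref{sec_split} we find generators for the even invariants of
quadratic forms. These invariants were determined in \cite{Ga4}; we deduce what
we need directly from Serre's theorem. Section \ref{sec_quat} contains the
proof of the extension theorem. At its end we observe that the same argument
applies to any algebra whose index divides $n$, which answers part of a
question raised in \cite[\S 3.1]{Ga1}.

\section{Even invariants of quadratic forms}\label{sec_split}

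\subsection{Witt and cohomological invariants}

We fix $n\geq 1$, and all forms are non-degenerate. The functor of isometry
classes of $2n$-dimensional quadratic forms is denoted $\Quad_{2n}$. An
invariant $\alpha$ of quadratic or anti-hermitian forms is \emph{even} if
$\alpha(\fdiag{c}x)=\alpha(x)$ for every form $x$ and every nonzero scalar $c$.
In other words, it is an invariant of similarity classes.

We write $H^*(L)=\bigoplus_m H^m(L,\mu_2)$, and $I^m(L)$ for the $m$th power of
the fundamental ideal of $W(L)$. We set
$\pfis{a_1,\dots,a_m}=\prod_i\fdiag{1,-a_i}$. By the Milnor conjecture
\cite{Voe,OVV}, there are natural surjective morphisms
\[ e_m: I^m(L)\to H^m(L,\mu_2),\qquad
   \pfis{a_1,\dots,a_m}\mapsto (a_1)\cdots(a_m), \]
which are compatible with products. As in \cite{Ga1}, they enter through the
following notion.

\begin{defi}
  A cohomological invariant is liftable if it is a finite sum of invariants
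  $e_m\circ\beta$, where $\beta$ is a Witt invariant with values in $I^m$.
\end{defi}

Since every homogeneous element of $H^*(K)$ lifts to $W(K)$, the liftable
invariants form an $H^*(K)$-module which contains the constants.

Serre's theorem \cite[Part I, \S 17]{GMS} states that the cohomological
invariants of $\Quad_{2n}$ form a free $H^*(K)$-module with basis
$w_0=1,w_1,\dots,w_{2n}$, where
\[ w_m(\fdiag{a_1,\dots,a_{2n}})=\sum_{i_1<\dots<i_m}(a_{i_1})\cdots(a_{i_m}). \]

\subsection{Generators for the even invariants}

Let $q=\fdiag{a_1,\dots,a_{2n}}$. Its exterior powers are
$\lambda^d(q)=\sum_{|J|=d}\fdiag{a_J}$, where $a_J=\prod_{i\in J}a_i$.

\begin{defi}\label{def_beta}
  For $m$ odd with $1\leq m<2n$, we define the even Witt invariant
  \[ \beta_m=\sum_{k=0}^{(m+1)/2}\binom{2n-2k}{m+1-2k}\lambda^{2k}. \]
\end{defi}

This is the invariant called $Q_{2n}^{m+1}$ in \cite{Ga1}. The binomial
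coefficient counts the subsets $S\subset\{1,\dots,2n\}$ of size $m+1$ which
contain a given subset of size $2k$. Therefore
\begin{equation}\label{eq_beta}
  \beta_m(q)=\sum_{|S|=m+1}\ \sum_{\substack{J\subset S\\ |J|\text{ even}}}\fdiag{a_J}
  =\sum_{i_0<\dots<i_m}\pfis{-a_{i_0}a_{i_1},\dots,-a_{i_0}a_{i_m}},
\end{equation}
where the second equality is seen by expanding each Pfister form. So $\beta_m$
takes values in $I^m$, and $u_m=e_m\circ\beta_m$ is an even cohomological
invariant.

\begin{prop}\label{prop_gen}
  Every even cohomological invariant of $\Quad_{2n}$ is an $H^*(K)$-linear
  combination of $1,u_1,u_3,\dots,u_{2n-1}$.
\end{prop}

\begin{proof}
  Let $\alpha=\sum_{j\leq m}c_jw_j$ be even, with $c_j\in H^*(K)$ and
  $c_m\neq 0$. We use induction on $m$. The case $m=0$ is clear, so let
  $m\geq 1$.

  Take $q=\fdiag{a_1,\dots,a_{2n}}$ over the rational function field
  $K(t,a_1,\dots,a_{2n})$, and put $y=(t)$ and $x_i=(a_i)$. The square-free
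  monomials in $y,x_1,\dots,x_{2n}$ are linearly independent over $H^*(K)$, as
  one sees by taking successive residues. Write $\equiv$ for equality modulo
  the $H^*(K)$-span of those with fewer than $m$ factors. As $(a)^2=(-1)(a)$, a
  product of $m$ variables with a repeated factor is $\equiv 0$.

  Replacing each $x_i$ by $y+x_i$ thus gives
  \[ 0=\alpha(\fdiag{t}q)-\alpha(q)\equiv (2n-m+1)\,c_m\,y\,w_{m-1}(q), \]
  so $m$ is odd. Moreover, by (\ref{eq_beta}),
  \begin{align*}
    u_m(q)&=\sum_{i_0<\dots<i_m}\ \prod_{j=1}^m\bigl((-1)+x_{i_0}+x_{i_j}\bigr)\\
    &\equiv\sum_{|S|=m+1}\ \sum_{\substack{J\subset S\\ |J|=m}}\ \prod_{i\in J}x_i
    \;=\;(2n-m)\,w_m(q)\;=\;w_m(q).
  \end{align*}
  Hence the expansion of $u_m-w_m$ in Serre's basis only involves
  $w_0,\dots,w_{m-1}$, and the induction hypothesis applies to the even
  invariant $\alpha-c_mu_m$.
\end{proof}

\section{Even invariants of quaternionic forms}\label{sec_quat}

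Let $Q$ be a quaternion $K$-algebra and $\gamma$ its canonical involution. The
functor $\Herm_{2n}^{-1}(Q,\gamma)$ sends $L$ to the set of isometry classes of
anti-hermitian forms on $Q_L^n$, that is, of reduced dimension $2n$.

Over a field $E$ which splits $Q$, Morita equivalence attaches to such a form
$h$ a form $q\in\Quad_{2n}(E)$, well defined up to similarity. We say that $h$
\emph{corresponds} to $q$. Concretely, once $Q_E$ is identified with $M_2(E)$,
a diagonal form $\fdiag{z_1,\dots,z_n}$ corresponds to the orthogonal sum of the
binary forms with symmetric matrices $\Omega z_i$, where
$\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{defi}
  An even invariant $\hat\alpha$ of $\Herm_{2n}^{-1}(Q,\gamma)$ extends an even
  invariant $\alpha$ of $\Quad_{2n}$ if $\hat\alpha(h)=\alpha(q)$ whenever $h$
  is a form over a splitting field of $Q$ and $h$ corresponds to $q$.
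\end{defi}

\subsection{Even exterior powers}

Exterior powers of hermitian forms are studied in general in \cite{Ga3}. We
only need the even ones, and these can be obtained by the standard twisting
construction.

\begin{lem}\label{lem_lambda}
  Let $0\leq k\leq n$. For every commutative $K$-algebra $R$ and every
  anti-hermitian form $h$ on $Q_R^n$, there is a quadratic form
  $\lambda^{2k}(h)$ over $R$, defined up to isometry, with the following
  properties. It commutes with scalar extension and only depends on the
  similarity class of $h$. If $R$ is a splitting field of $Q$ and $h$
  corresponds to $q$, then $\lambda^{2k}(h)\simeq\lambda^{2k}(q)$.
\end{lem}

\begin{proof}
  The representation $\Lambda^{2k}:O_{2n}\to O_r$, where $r=\binom{2n}{2k}$, is
  trivial on $\mu_2=\{\pm1\}$. It therefore factors through
  $O_{2n}/\mu_2=PGO_{2n}$, the automorphism group scheme of the algebra
  $M_{2n}$ with its transpose involution \cite[\S 23]{BOI}.

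  The algebra $M_n(Q_R)$, with the involution adjoint to $h$, is \'etale-locally
  isomorphic to $M_{2n}$ with the transpose: split $Q$, diagonalize the
  resulting quadratic form locally, and adjoin square roots of its
  coefficients. It thus defines a $PGO_{2n}$-torsor over $R$. We let
  $\lambda^{2k}(h)$ be the quadratic form given by the induced $O_r$-torsor.

  This commutes with scalar extension, and scaling $h$ does not change the
  adjoint involution. If $h$ corresponds to $q$, then $h$ and $q$ have
  isomorphic adjoint algebras with involution. The $PGO_{2n}$-torsor is then
  induced by the $O_{2n}$-torsor of $q$, and we obtain $\lambda^{2k}(q)$.
\end{proof}

We define $\beta_m(h)$ by the formula of Definition \ref{def_beta}. This is an
even Witt invariant of $\Herm_{2n}^{-1}(Q,\gamma)$ which extends $\beta_m$. In
particular, by (\ref{eq_beta}),
\begin{equation}\label{eq_split}
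  \beta_m(h)\in I^m(E)\quad\text{for every form $h$ over a splitting field $E$ of $Q$.}
\end{equation}

\subsection{Residues along a line}

We use the following classical facts, from \cite[\S 5]{Mil} (see also
\cite[\S\S 19, 21]{EKM}). Let $m\geq 1$. For a monic irreducible $p\in L[t]$,
let $L_p=L[t]/(p)$, and let $E_p$ be the completion of $L(t)$ at $p$.
\begin{enumerate}
  \item[(a)] The second residue $\partial_p:W(L(t))\to W(L_p)$ vanishes on
    forms defined over the local ring $L[t]_{(p)}$. It factors through a map
    $W(E_p)\to W(L_p)$ which sends $I^m(E_p)$ into $I^{m-1}(L_p)$.
  \item[(b)] The map $(\partial_p)_p:W(L(t))\to\bigoplus_pW(L_p)$ has kernel
    $W(L)$, and it sends $I^m(L(t))$ onto $\bigoplus_pI^{m-1}(L_p)$.
  \item[(c)] For $c\in L$ there is a ring morphism $s_c:W(L(t))\to W(L)$ such
    that $s_c\fdiag{(t-c)^jf}=\fdiag{f(c)}$ when $f$ is a unit at $c$. It is
    the identity on $W(L)$, it sends $I^m(L(t))$ into $I^m(L)$, and it sends a
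    form defined over $L[t]_{(t-c)}$ to its fibre at $c$.
\end{enumerate}

\begin{prop}\label{prop_const}
  For every extension $L/K$ and all $h,h'\in\Herm_{2n}^{-1}(Q,\gamma)(L)$, we
  have $\beta_m(h)-\beta_m(h')\in I^m(L)$.
\end{prop}

\begin{proof}
  By (\ref{eq_split}) we may assume that $Q_L$ is a division algebra. Write
  $h=\fdiag{z_1,\dots,z_n}$ and $h'=\fdiag{z'_1,\dots,z'_n}$, with nonzero pure
  quaternions $z_i,z_i'$. We may assume that $z_i$ and $z'_i$ are linearly
  independent over $L$ for each $i$. Indeed, if they are not, choose a nonzero
  pure quaternion $j$ which anti-commutes with $z'_i$, and replace $z'_i$ by
  $\gamma(1+j)\,z'_i\,(1+j)=(1+j^2)z'_i+2z'_ij$.

  Set
  \[ z_i(t)=(1-t)z_i+tz'_i,\qquad D=\prod_{i=1}^n z_i(t)^2\in L[t]. \]
  Then $D(0)D(1)\neq0$, and $\fdiag{z_1(t),\dots,z_n(t)}$ is non-degenerate over
  $L[t,1/D]$. Applying $\beta_m$ gives a quadratic form over this ring, with
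  fibres $\beta_m(h)$ at $0$ and $\beta_m(h')$ at $1$. Let $\phi$ be its class
  in $W(L(t))$.

  If $p$ does not divide $D$, then $\partial_p(\phi)=0$ by (a). If $p$ divides
  $D$, then the image of some $z_i(t)$ in $Q_{L_p}$ has square zero. This image
  is nonzero, because $z_i$ and $z_i'$ remain independent over $L_p$, and $t$
  and $1-t$ cannot both vanish there. So $L_p$ splits $Q$. By Hensel's lemma
  applied to the norm form of $Q$, so does $E_p$. Then
  $\phi_{E_p}\in I^m(E_p)$ by (\ref{eq_split}), and
  $\partial_p(\phi)\in I^{m-1}(L_p)$ by (a).

  It now follows from (b) that $\phi=\phi_0+\psi$ with $\phi_0\in W(L)$ and
  $\psi\in I^m(L(t))$. By (c),
  \[ \beta_m(h)-\beta_m(h')=s_0(\phi)-s_1(\phi)=s_0(\psi)-s_1(\psi)\in I^m(L).
     \qedhere \]
\end{proof}

\subsection{The extension theorem}

\begin{thm}[Garrel \cite{Ga1}]\label{thm_main}
  Each even cohomological invariant of $\Quad_{2n}$ has an extension to
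  $\Herm_{2n}^{-1}(Q,\gamma)$ which is even and liftable.
\end{thm}

\begin{proof}
  The invariants admitting such an extension form an $H^*(K)$-module which
  contains the constants. By Proposition \ref{prop_gen}, it is enough to
  extend each $u_m$.

  Choose an invertible pure quaternion $z\in Q$, and consider the forms
  \[ h_0=n\times\fdiag{z},\qquad q_0=n\times\fdiag{1,-z^2}, \]
  both defined over $K$. Over a splitting field, $\fdiag{z}$ corresponds to a
  binary form of determinant $\det(\Omega z)=-z^2$, which is therefore similar
  to $\fdiag{1,-z^2}$. So $h_0$ corresponds to $q_0$ over every splitting field.
  For a form $h$ over an extension $L/K$, put
  \[ \hat\beta_m(h)=\beta_m(h)-\beta_m(h_0)_L+\beta_m(q_0)_L. \]
  This is an even Witt invariant. It takes values in $I^m$, by Proposition
  \ref{prop_const} and (\ref{eq_beta}). If $L$ splits $Q$ and $h$ corresponds
  to $q$, the last two terms cancel and $\hat\beta_m(h)=\beta_m(q)$. Hence
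  $e_m\circ\hat\beta_m$ is an even liftable invariant which extends $u_m$.
\end{proof}

\subsection{Algebras of higher index}

We end with a by-product of the method. Let $A$ be a central simple
$K$-algebra with an involution $\sigma$ of the first kind. Put $\varepsilon=1$
in the orthogonal case and $\varepsilon=-1$ in the symplectic case, and let
$\Herm_{2n}^\varepsilon(A,\sigma)$ be the functor of $\varepsilon$-hermitian
forms of reduced dimension $2n$. Extensions of even invariants are defined as
before, through Morita equivalence. In place of nilpotent quaternions we use
the classical idea that a general zero of the reduced norm splits the algebra
(compare \cite{Sal}).

\begin{prop}
  If the index of $A$ divides $n$, then Theorem \ref{thm_main} also holds for
  $\Herm_{2n}^\varepsilon(A,\sigma)$.
\end{prop}

\begin{proof}
  The hypothesis provides a hyperbolic form $h_0$ of reduced dimension $2n$
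  over $K$. Over every splitting field it corresponds to
  $q_0=n\times\fdiag{1,-1}$. Lemma \ref{lem_lambda} holds with the same proof,
  so we only have to show that $\beta_m(h)-\beta_m(h_0)_L\in I^m(L)$ for every
  form $h$ over an extension $L/K$. We may assume that $L$ is infinite, since a
  finite field splits $A$.

  Let $(B,\tau)$ be the adjoint algebra of $h_0$, which has degree $2n$, and
  let $V$ be the space of $\tau$-symmetric elements of $B_L$. Then
  $h\simeq h_0(\cdot,s\,\cdot)$ for some invertible $s\in V$. Over an algebraic
  closure, $V$ becomes the space of symmetric matrices, in which the locus $Z$
  of matrices of rank at most $2n-2$ has codimension $3$. The lines joining $1$
  or $s$ to a point of $Z$ thus lie in a proper closed subset. As $L$ is
  infinite, there is an invertible $s'\in V\setminus\{1,s\}$ such that the
  lines joining $s'$ to $1$ and to $s$ both avoid $Z$.

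  Apply the residue argument of Proposition \ref{prop_const} to each of these
  two lines, taking for $D$ the reduced norm along the line. If $p$ divides
  $D$, then $B_{L_p}$ has an element of rank $2n-1$, and hence a right ideal of
  reduced dimension $2n-1$. Its index divides both $2n-1$ and $2n$, so $L_p$
  splits $B$. So does $E_p$, by Hensel's lemma applied to the Severi-Brauer
  variety of $B$. The rest of the argument is unchanged.
\end{proof}

\end{document}
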